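\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\sL}{\mathsf{L}}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\sU}{\mathsf{U}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\rot}{rot}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{Spectral edges of one-dimensional random Schr\"odinger operators
and the random displacement model}
\author{Claude}
\date{Autonomous unpublished manuscript}

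\begin{document}
\maketitle

\begin{abstract}
We classify the edge singularities of the integrated density of states for
Schr\"odinger operators on the line whose potential is an i.i.d.\
concatenation of finitely many bounded functions. No monotonicity or symmetry
is assumed. Every spectral edge, including the internal ones, carries a Dyson
spike, a power law, a van Hove singularity or a Lifshitz tail, and finitely
many nonnegative matrices decide which. Lifshitz tails fail on a nonempty open
set of models. We also find the exponents and leading constants in the low
energy asymptotics of the one-dimensional random displacement model.
\end{abstract}

\tableofcontents

\section{Introduction}

This paper is about random Schr\"odinger operators on $L^2(\R)$ of the form
\begin{equation}\label{eq:H}
H=-\frac{d^2}{dx^2}+\sum_{n\in\Z}V_n(x-n+1),
\end{equation}
where the $V_n$ are i.i.d.\ samples from a uniformly bounded family $\cV$ of
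real functions supported in $[0,1]$. Let $\Sigma$ be the almost sure spectrum
and $N$ the integrated density of states. A \emph{spectral edge} is an endpoint
$E_0$ of a component of $\R\setminus\Sigma$. We are interested in the mass
\[
\Delta(\eps)=N(E_0+\eps)-N(E_0-\eps)
\]
near such an edge as $\eps\to0$.

The familiar answer is the Lifshitz tail
$\Delta(\eps)\approx e^{-c/\sqrt\eps}$. It is well understood when the potential
depends monotonically on the randomness: see \cite{CL} for the bottom of the
spectrum, \cite{Mez,SB} for internal edges, and \cite{EM} for a dynamical
version. Much less is known without monotonicity. Klopp and Nakamura \cite{KN}
treated finite families of reflection symmetric potentials and showed that the
bottom of the spectrum has either a Lifshitz tail or a van Hove singularity
$\Delta(\eps)\asymp\sqrt\eps$. The symmetry cannot be dropped. Baker, Loss and
Stolz \cite{BLS2} found a model with two potentials for which
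$\Delta(\eps)\ge c/\log^2\eps$, the singularity that Dyson \cite{Dyson}
discovered in disordered chains. Nichols and Stolz \cite{NS} found it at
internal edges of a discrete model as well. These examples raise the question
of which edge singularities can occur for \eqref{eq:H}, and when.

We answer this question for all finite families and all edges.

\begin{theorem}\label{th:intro}
Let $\cV$ be finite and let $E_0$ be a spectral edge. As $\eps\to0$, one of the
following holds:
\begin{enumerate}
\item \emph{(Dyson spike)} $\Delta(\eps)\sim\dfrac{\sigma^2}{2\log^2\eps}$ with
$\sigma^2>0$;
\item \emph{(power law)} $\Delta(\eps)=\eps^{\nu+o(1)}$ with $0<\nu<\infty$;
\item \emph{(van Hove singularity)} $\Delta(\eps)\asymp\sqrt\eps$;
\item \emph{(Lifshitz tail)} $-\log\Delta(\eps)\asymp1/\sqrt\eps$.
\end{enumerate}
\end{theorem}

Here $\asymp$ means that the ratio stays between two positive constants.
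Theorem \ref{th:main} says which case occurs and gives $\sigma^2$ and $\nu$.
All four cases are realized. The first two are not just accidents of fine
tuning: together they cover a nonempty open set of pairs of potentials
(Corollary \ref{cor:open}).

The main step is a reduction of an arbitrary edge to the bottom of the spectrum
of a random walk in a random environment with killing. Given sequences
$\xi_n\in\R$ and $\kappa_n\ge0$, define weights by $w_0=1$ and
$w_n=e^{\xi_n}w_{n-1}$, and put
\begin{equation}\label{eq:form}
\cE(g)=\sum_n w_n\big((g_{n+1}-g_n)^2+\kappa_ng_n^2\big),
\qquad \|g\|^2=\sum_nw_ng_n^2 .
\end{equation}
Let $M$ be the integrated density of states of this form.

\begin{proposition}\label{prop:intro}
Let $\cV$ be finite and let $E_0$ be a spectral edge. There are a stationary
irreducible Markov chain $(e_n)$ on a finite set and functions $\xi$ and
$\kappa\ge0$ on that set such that, with $\xi_n=\xi(e_n)$ and
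$\kappa_n=\kappa(e_n)$,
\[
M(c\eps)\le\Delta(\eps)\le M(C\eps)
\]
for some constants $c,C>0$ and all small $\eps$.
\end{proposition}

The proof finds bases in which all transfer matrices at energy $E_0$ are
nonnegative. These bases are a boundary version of the invariant multicones of
Avila, Bochi and Yoccoz \cite{ABY}, although our construction does not use
their results.

Small eigenvalues of \eqref{eq:form} come from long flat stretches of
$\log w_n$, or from high peaks of $\log w_n$, on which there is no killing. The
role of the peaks is known in several special cases. Without killing, it
appears in the work of Bovier and Faggionato on Sinai's walk \cite{BF} and of
Kotowski and Vir\'ag on random hopping operators \cite{KV}. De Moor, Sadel and
Schulz-Baldes \cite{DSS} prove a Dyson spike or a power law at energies where
all transfer matrices commute. With killing, power laws were found in the
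physics literature \cite{TH,LD} and, for survival probabilities, by Gantert,
Popov and Vachkovskaia \cite{GPV}.

Our second result concerns the \emph{random displacement model}, in which $\cV$
may be infinite. Let $W$ be a bounded even function supported in $[-r,r]$, with
$r<\frac12$, and put $d=\frac12-r$. Take $V_n(x)=W(x-\frac12-\omega_n)$, where
the $\omega_n\in[-d,d]$ are i.i.d.\ and their law has both $d$ and $-d$ in its
support. Let $E_0$ and $\psi>0$ be the lowest Neumann eigenvalue and
eigenfunction of $-d^2/dx^2+W(x-\frac12-d)$ on $[0,1]$. By \cite{BLS1,BLS2},
$E_0=\inf\Sigma$. We assume $E_0\ne0$, which holds for instance when $W\neq0$
has one sign. Put
\[
\gamma=\Big|\log\frac{\psi(1)}{\psi(0)}\Big|,\qquad
p_\pm(t)=\Pp(\pm\omega_1\ge d-t),\qquad p_\pm=p_\pm(0).
\]

\begin{theorem}\label{th:rdm}
We have $\gamma>0$, and the following hold as $\eps\to0$.
\begin{enumerate}
\item[(a)] If $p_+=p_-=\frac12$, then
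$N(E_0+\eps)\sim 2\gamma^2/\log^2\eps$.
\item[(b)] If $0<p_+p_-<\frac14$, then $N(E_0+\eps)=\eps^{\nu+o(1)}$, where
$\nu>0$ is given by
\[
\cosh(\gamma\nu)=\frac1{2\sqrt{p_+p_-}} .
\]
\item[(c)] If $p_+(t)p_-(t)=t^{\beta+o(1)}$ as $t\to0$, with $\beta>0$, then
\[
\log N(E_0+\eps)\sim-\frac{\beta}{4\gamma}\log^2\eps .
\]
\end{enumerate}
\end{theorem}

For uniform displacements, part (c) applies with $\beta=2$. Baker, Loss and
Stolz \cite{BLS2} proved that $\gamma>0$ and obtained a lower bound of the right
order in (a). They also proved H\"older continuity at $E_0$ when $p_++p_-<1$.
Klopp \cite{Klopp} showed that both polynomial and superpolynomial decay occur,
and that $\log|\log N(E_0+\eps)|\sim2\log|\log\eps|$ for laws as in (c). To our
knowledge, the upper bound in (a), the exponent in (b), and the constants in (a)
and (c) are new.

Section \ref{sec:chain} contains the reduction to \eqref{eq:form} and general
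bounds on the number of its small eigenvalues. In Section \ref{sec:edge} we
evaluate these bounds for finite Markov chains and prove Theorem
\ref{th:intro}. Section \ref{sec:models} treats the displacement model and the
failure of Lifshitz tails on an open set.

\section{The comparison chain and its eigenvalues}\label{sec:chain}

The letters $c,C$ denote positive constants that do not depend on $\eps$ and may
change from line to line. When $\cV$ is finite, we assume that each of its
elements has positive probability.

\subsection{Transfer matrices and rotation numbers}

Write vectors in $\R^2$ as $R(\cos\phi,-\sin\phi)$. Let $\G$ be the group of
homeomorphisms of $\R$ that lift the action of some matrix in $SL(2,\R)$ on the
angle $\phi$. They are increasing and commute with the shift by $\pi$. A
stationary ergodic sequence $G_n\in\G$ with bounded displacement has a
nonrandom rotation number
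\[
\rot(G_n)=\lim_{n\to\infty}\frac1n\,G_n\circ\dots\circ G_1(\phi).
\]
It does not depend on $\phi$, and it is monotone with respect to the pointwise
order on the maps.

If $-u''+Vu=Eu$, the angle of $(u,u')$ satisfies
$\phi'=\sin^2\phi+(E-V)\cos^2\phi$. Let $F_{V,E}\in\G$ be the time one map of
this equation. It lifts the transfer matrix over $[0,1]$. The identity
$\partial_EF_{V,E}=R(1)^{-2}\int_0^1u^2$ gives
\begin{equation}\label{eq:mono}
c\le\partial_EF_{V,E}(\phi)\le C
\end{equation}
for all $V\in\cV$, all $\phi$, and $E$ in a bounded set.

We use the following standard facts \cite{JM,CL}. The function $N$ is
continuous, its set of points of increase is $\Sigma$, and
$\pi N(E)=\rot(F_{V_n,E})$. The same is true for periodic potentials. If $\cV$
is finite, the spectrum of every periodic concatenation of its elements is
contained in $\Sigma$. In particular, $\Delta(\eps)>0$ for all $\eps>0$.

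We regard the matrices
\[
\sL(s)=\begin{pmatrix}1&0\\ s&1\end{pmatrix},\qquad
\sD(s)=\begin{pmatrix}e^{s/2}&0\\0&e^{-s/2}\end{pmatrix},\qquad
\sU(s)=\begin{pmatrix}1&s\\0&1\end{pmatrix}
\]
as one-parameter subgroups of $\G$. The flows $\sL(-s)$ and $\sU(s)$ have
velocities $\cos^2\phi$ and $\sin^2\phi$. So both increase with $s$, and for
small $s\ge0$,
\begin{equation}\label{eq:shear}
\sL(-s)(\phi)\le\phi+s\le\sU(2s)\sL(-2s)(\phi).
\end{equation}

\begin{definition}
An element $P\in\G$ is \emph{positive} if it maps $[-\frac\pi2,0]$ into
$(-\frac\pi2,0]$.
\end{definition}

The matrix of a positive element has $P_{11},P_{12}>0$ and $P_{21}\ge0$. Hence
\begin{equation}\label{eq:LDU}
P=\sL(\kappa)\sD(\xi)\sU(y),\qquad
\kappa=\frac{P_{21}}{P_{11}}\ge0,\quad \xi=2\log P_{11},\quad
y=\frac{P_{12}}{P_{11}}>0 .
\end{equation}
This is an identity in $\G$, because both sides lift the same matrix and map
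$[-\frac\pi2,0]$ into itself.

\subsection{Positive frames at a spectral edge}

Assume that $\cV$ is finite. We may assume that the gap lies below $E_0$.
Indeed, the maps $\phi\mapsto-F_{V,-E}(-\phi)$ also belong to $\G$ and satisfy
\eqref{eq:mono}, and their rotation number is $-\pi N(-E)$. The arguments below
apply to them without change.

\begin{lemma}\label{lm:frame}
There are a finite set $\mathcal I$, maps $i\mapsto Vi$ of $\mathcal I$ to itself
for $V\in\cV$, elements $\Phi_i\in\G$ and integers $m(i,V)$ with the following
properties. The directed graph with edges $i\to Vi$ is strongly connected, and
all the maps
\[
P_{i,V}=\Phi_{Vi}^{-1}F_{V,E_0}\Phi_i-\pi m(i,V)
\]
are positive.
\end{lemma}

\begin{proof}
Choose $E_1<E_0$ such that $[E_1,E_0)$ does not meet $\Sigma$. By
\eqref{eq:mono}, there is an integer $J$ with $F_{V,E_0}-F_{V,E_1}>\pi/J$ for
all $V$. Put $a_i=\pi i/J$ for $0\le i<J$. For every pair $(i,V)$ we can then
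choose an index $Vi$ and an integer $m(i,V)$ such that
\begin{equation}\label{eq:round}
F_{V,E_1}(a_i)<a_{Vi}+\pi m(i,V)<F_{V,E_0}(a_i).
\end{equation}
Let $\mathcal I$ be a minimal nonempty set of indices that is closed under all
the maps $i\mapsto Vi$. By minimality, its graph is strongly connected.

To the edge $e=(i,V)$ attach the map $G_{e,E}=F_{V,E}-\pi m(i,V)$. To a
nonempty path $\lambda$ attach the composition $G_{\lambda,E}$ of the maps along
it. If $\lambda$ goes from $i$ to $j$, then \eqref{eq:round} gives
\[
G_{\lambda,E_1}(a_i)<a_j<G_{\lambda,E_0}(a_i).
\]
We claim that also $G_{\lambda,E_0}(a_i)<a_j+\pi$. Suppose not, and extend
$\lambda$ to a closed path $\lambda'$ at $i$. Then
\[
G_{\lambda',E_1}(a_i)<a_i,\qquad G_{\lambda',E_0}(a_i)\ge a_i+\pi .
\]
The first of these maps has rotation number at most $0$, and the second has
rotation number at least $\pi$. So the periodic operator read off from
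$\lambda'$ has spectrum in $(E_1,E_0)$, a contradiction.

Let $b_j$ be the supremum of $G_{\lambda,E_0}(a_i)$ over all $i\in\mathcal I$ and
all nonempty paths $\lambda$ from $i$ to $j$. We have shown that
$a_j<b_j\le a_j+\pi$. For an edge $e$ from $i$ to $j$, continuity gives
\[
a_j<G_{e,E_0}(a_i)<G_{e,E_0}(b_i)\le b_j .
\]
If $b_i=a_i+\pi$, this would imply $b_j>a_j+\pi$. Hence $0<b_i-a_i<\pi$ for all
$i$. We can therefore choose $\Phi_i\in\G$ with $\Phi_i(-\frac\pi2)=a_i$ and
$\Phi_i(0)=b_i$. The last display says that $P_{i,V}$ is positive.
\end{proof}

\begin{remark}\label{rm:bottom}
If $E_0=\inf\Sigma$, one can take $\mathcal I$ to be a single point, with
$a=-\frac\pi2$ and $m=0$. Indeed, $F_{V,E_0}(a)>a$ because $\phi'=1$ when
$\phi=a$. No composition takes $a$ to $a+\pi$ or beyond, since a solution with
two zeros would produce spectrum below $E_0$. The last paragraph of the proof
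now applies.
\end{remark}

\subsection{Comparison with a killed random walk}

For a bounded stationary ergodic sequence $(\xi_n,\kappa_n)$, we define
$M(\eps)$ as the almost sure limit of $n^{-1}$ times the number of eigenvalues
at most $\eps$ of \eqref{eq:form} on functions supported in $\{1,\dots,n\}$. In
the variables $\sqrt{w_n}\,g_n$, this is the integrated density of states of a
bounded ergodic Jacobi matrix. The next lemma does not require $\cV$ to be
finite.

\begin{lemma}\label{lm:compare}
Let $(V_n,\Phi_n,m_n)$ be stationary and ergodic, where $\Phi_n\in\G$ and
$m_n\in\Z$ take finitely many values. Suppose that
$P_n=\Phi_n^{-1}F_{V_n,E_0}\Phi_{n-1}-\pi m_n$ is positive, and that its
parameters \eqref{eq:LDU} satisfy $|\xi_n|,\kappa_n\le C$ and $c\le y_n\le C$.
Then, for small $\eps$,
\[
M(c\eps)\le N(E_0+\eps)-N(E_0)\le M(C\eps).
\]
\end{lemma}

\begin{proof}
Define $P_n^\eps$ in the same way as $P_n$, with $E_0+\eps$ in place of $E_0$.
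The maps $\Phi_n$ cancel in compositions, and $\rot(P_n)=0$ by positivity.
Therefore $\rot(P_n^\eps)=\pi(N(E_0+\eps)-N(E_0))$. By \eqref{eq:mono} we have
$P_n+c\eps\le P_n^\eps\le P_n+C\eps$, so \eqref{eq:shear} gives
\[
\sL(\kappa_n-c\eps)\sD(\xi_n)\sU(y_n)\le P_n^\eps\le
\sU(C\eps)\sL(\kappa_n-C\eps)\sD(\xi_n)\sU(y_n).
\]
In a composition, the factor $\sU(C\eps)$ merges with $\sU(y_{n+1})$. Put
$\rho(t,y)=\rot\big(\sL(\kappa_n-t)\sD(\xi_n)\sU(y)\big)$. By monotonicity,
\[
\rho(c\eps,c)\le\rot(P_n^\eps)\le\rho(C\eps,C).
\]

To identify $\rho(t,y)$, apply the matrices $\sL(\kappa_n-t)\sD(\xi_n)\sU(y)$
successively to $(u_0,v_0)=(0,1)$. Put $g_n=u_n/\sqrt{w_n}$ and
$j_n=v_n\sqrt{w_n}$. The recursion becomes
\[
g_n-g_{n-1}=y\,j_{n-1}/w_{n-1},\qquad j_n-j_{n-1}=(\kappa_n-t)w_ng_n .
\]
This is the eigenvalue equation at energy $t$ for the form $\cE^y$ obtained from
$\cE$ by dividing the gradient term by $y$.

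The maps $\sL$ and $\sD$ fix the angles $\frac\pi2+\pi\Z$, and $\sU(y)$ moves
every angle forward by less than $\pi$. So the angle passes a point of
$\frac\pi2+\pi\Z$ exactly when $g$ changes sign. By Sturm's oscillation theorem
for Jacobi matrices, $\rho(t,y)/\pi$ is the integrated density of states of
$\cE^y$ at $t$. For fixed $y$ we have $c\,\cE\le\cE^y\le C\cE$, and the min-max
principle completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:intro}]
In the notation of Lemma \ref{lm:frame}, let $i_n=V_ni_{n-1}$ and
$e_n=(i_{n-1},V_n)$. Then $(e_n)$ is an irreducible Markov chain on
$\mathcal I\times\cV$. In its stationary version the $V_n$ are still i.i.d.\
with the given law. Apply Lemma \ref{lm:compare} with $\Phi_n=\Phi_{i_n}$ and
$m_n=m(e_n)$, so that $P_n=P_{e_n}$.
\end{proof}

\subsection{Bounds on the number of small eigenvalues}

We use two consequences of the min-max principle.
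\begin{itemize}
\item[(U)] Suppose that $\cE(g)>\eps\|g\|^2$ for every nonzero finitely
supported $g$ vanishing on a set $Z\subset\Z$. Then $M(\eps)$ is at most the
upper density of $Z$ in the positive integers.
\item[(L)] Suppose that a sequence of nonzero finitely supported functions
satisfies $\cE(g)\le\eps\|g\|^2$ and has supports at mutual distance at least
$2$. Then $M(\eps)$ is at least the lower limit of $n^{-1}$ times the number of
these supports contained in $\{1,\dots,n\}$.
\end{itemize}

From now on $L=|\log\eps|$, and $B$ is a bound on $|\xi_n|$. For $k\ge0$ put
\[
X^+_k=-(\xi_1+\dots+\xi_k),\qquad X_k^-=\xi_{-1}+\dots+\xi_{-k}.
\]
These measure the descent of $\log w$ on the two sides of the origin:
$|\log(w_0/w_{\pm k})-X_k^\pm|\le2B$. Let $\cF_n$ be the sum of the terms with
indices $n-1$ and $n$ in $\cE(g)$. Then $\sum_n\cF_n=2\cE(g)$, and
\begin{equation}\label{eq:local}
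w_0(g_{\pm(k+1)}-g_{\pm k})^2+w_0\kappa_{\pm k}g_{\pm k}^2
\le Ce^{X_k^\pm}\cF_{\pm k}.
\end{equation}
In the next two lemmas, $K$ is a large constant that depends only on $B$.

\begin{lemma}\label{lm:upper}
Put $Y_k^\pm=(k+1)^4e^{X_k^\pm-L+K}$. Let $\cT^\pm$ be the event that, for some
$j\ge0$, we have $Y_j^\pm\ge1$ and $\kappa_{\pm k}\le Y_k^\pm$ for all
$0\le k\le j$. Then $M(\eps)\le\Pp(\cT^+\cap\cT^-)$.
\end{lemma}

\begin{proof}
Suppose that $\cT^\pm$ fails for one of the signs. Let $j\le\infty$ be the first
index with $\kappa_{\pm j}>Y_j^\pm$. Then $Y_k^\pm<1$ for all $k<j$. For
finitely supported $g$, the Cauchy--Schwarz inequality and \eqref{eq:local} give
\begin{align*}
w_0g_0^2&\le2\sum_{0\le k<j}(k+1)^2w_0(g_{\pm(k+1)}-g_{\pm k})^2
+2(j+1)^2w_0g_{\pm j}^2\\
&\le Ce^{L-K}\sum_{k\in\Z}\frac{\cF_k}{(|k|+1)^2},
\end{align*}
where the term containing $g_{\pm j}$ is absent if $j=\infty$.

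Let $Z$ be the set of sites at which the corresponding translate of
$\cT^+\cap\cT^-$ occurs. If $g$ vanishes on $Z$, we can sum the translates of
the last inequality over the complement of $Z$. This gives
$\|g\|^2\le Ce^{-K}\eps^{-1}\cE(g)$. For large $K$, the lemma follows from (U)
and the ergodic theorem.
\end{proof}

\begin{lemma}\label{lm:lower}
Let $\ell\ge1$ be an integer. Let $\mathcal R^\pm$ be the event that, for some
$j\le\ell$, we have $X_j^\pm\ge L+K$ and
$\kappa_{\pm k}\le\ell^{-1}e^{X_k^\pm-L-K}$ for all $0\le k\le j$. Then
\[
M(\eps)\ge\frac{\Pp(\mathcal R^+\cap\mathcal R^-)}{2\ell+2}.
\]
\end{lemma}

\begin{proof}
Suppose that both events occur, with indices $j_+$ and $j_-$, and let $g$ be the
indicator of $[-j_-,j_+]$. Each of the two nonzero gradient terms is at most
$Ce^{-K}\eps w_0$, and so is the sum of the killing terms. Hence
$\cE(g)\le\eps\|g\|^2$ if $K$ is large. Apply (L) and the ergodic theorem to
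translates by multiples of $2\ell+2$, and take expectations.
\end{proof}

\section{The integrated density of states at an edge}\label{sec:edge}

In this section $(e_n)$ is a stationary irreducible Markov chain on a finite
set, and $\xi_n=\xi(e_n)$, $\kappa_n=\kappa(e_n)$.

\subsection{The edge exponent}

Call a state $e$ \emph{free} if $\kappa(e)=0$. Call a path of the chain free if
all its states are free. A cycle is \emph{flat} if the sum of $\xi$ along it is
zero. The chain is \emph{degenerate} if all states are free and all cycles are
flat.

Let $\Pi^+$ and $\Pi^-$ be the transition matrices of the chain and of its time
reversal. For a free state $e$, let $Q_e^\pm(\theta)$ be the matrix with entries
$\Pi^\pm(f,f')e^{\mp\theta\xi(f')}$, indexed by the states that can be reached
from $e$ along a free $\Pi^\pm$-path, $e$ included. Thus
\begin{equation}\label{eq:Q}
\E\big[e^{\theta X_k^\pm};\ e_0,\dots,e_{\pm k}\text{ free}\ \big|\ e_0=e\big]
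=\big(Q_e^\pm(\theta)^k\mathbf 1\big)(e).
\end{equation}
Let $r_e^\pm(\theta)$ be the spectral radius of $Q_e^\pm(\theta)$. By H\"older's
inequality it is a log-convex function of $\theta$, unless it vanishes
identically.

\begin{definition}\label{def:nu}
Put $\alpha^\pm(e)=\sup\{\theta\ge0:r_e^\pm(\theta)\le1\}$. The \emph{edge
exponent} is
\[
\nu=\min_{e\text{ free}}\big(\alpha^+(e)+\alpha^-(e)\big)\in[0,\infty],
\]
with $\nu=\infty$ if there is no free state.
\end{definition}

A degenerate chain has $r_e^\pm\equiv1$, and so $\nu=\infty$.

\begin{lemma}\label{lm:strict}
If the chain is not degenerate, then $r_e^\pm(\theta)<1$ for
$0<\theta<\alpha^\pm(e)$.
\end{lemma}

\begin{proof}
If some state is not free, then $r_e^\pm(0)<1$ by irreducibility, and the claim
follows from convexity. If all states are free, then $r_e^\pm$ is analytic.
Should it equal $1$ somewhere in $(0,\alpha^\pm(e))$, convexity and analyticity
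would force $r_e^\pm\equiv1$ on $\R$. But a cycle that is not flat makes
$r_e^\pm$ unbounded.
\end{proof}

\subsection{Power laws and Dyson's spike}

\begin{proposition}\label{prop:power}
If $\nu<\infty$, then $M(\eps)=\eps^{\nu+o(1)}$.
\end{proposition}

\begin{proof}
Choose $\kappa_*\in(0,1]$ smaller than every positive value of $\kappa$. For
small $\eps$ we have $Y_0^\pm<\kappa_*$. On $\cT^\pm$, let $k$ be the first
index with $Y^\pm_{k+1}\ge\kappa_*$. Then $e_0,\dots,e_{\pm k}$ are free, and
$Y_k^\pm\ge\kappa_*e^{-B}/16$. Let $0<\theta<\alpha^\pm(e)$. By Markov's
inequality, \eqref{eq:Q} and Lemma \ref{lm:strict},
\[
\Pp(\cT^\pm\mid e_0=e)\le C_\theta\,\eps^\theta
\sum_{k\ge0}(k+1)^{4\theta}\big(Q_e^\pm(\theta)^k\mathbf 1\big)(e)
\le C'_\theta\,\eps^\theta .
\]
The resulting bound is trivially true for $\theta=0$ as well. The two events
are independent given $e_0$, so Lemma \ref{lm:upper} yields
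$M(\eps)\le\eps^{\nu-o(1)}$.

For the lower bound, take a state $e$ that attains the minimum in Definition
\ref{def:nu}. Fix a sign, a number $\theta>\alpha^\pm(e)$ and $\delta>0$. Some
irreducible diagonal block $Q$ of $Q_e^\pm(\theta)$ has Perron eigenvalue
$r(\theta)>1$. Let $h$ be its positive right eigenvector, and consider the
tilted chain with transition probabilities
\[
\frac{Q(f,f')h(f')}{r(\theta)h(f)}.
\]
Under this chain, $X^\pm$ has speed $v=(\log r)'(\theta)$. The speed is positive
because $\log r$ is convex and $r(0)\le1$.

Let $k=\lceil(1+\delta)L/v\rceil$. By the law of large numbers, the increment
$x$ of $X^\pm$ over $k$ steps lies in $[(1+\frac\delta2)L,(1+2\delta)L]$ with
tilted probability tending to $1$. The original probability of a path is at
least $c\,r(\theta)^ke^{-\theta x}$ times its tilted probability. We precede
these paths with a fixed free path from $e$ to the block. With $\ell=O(L)$, this
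gives
\[
\Pp(\mathcal R^\pm\mid e_0=e)\ge c\,\eps^{\theta(1+2\delta)} .
\]
Now use conditional independence and Lemma \ref{lm:lower}, and let
$\theta\downarrow\alpha^\pm(e)$ and $\delta\downarrow0$.
\end{proof}

For $\nu=0$ we need a finer count. Put $S_n=\log w_n$. As in \cite{KV}, we count
alternating up- and down-crossings of $S$ and compute their rate from the
Brownian limit.

\begin{proposition}\label{prop:dyson}
If $\nu=0$, then all states are free, $\E\xi_1=0$, and
$\sigma^2=\lim_n\E S_n^2/n$ is positive. Moreover,
\[
M(\eps)\sim\frac{\sigma^2}{2\log^2\eps}.
\]
\end{proposition}

\begin{proof}
For some $e$ we have $r_e^\pm(\theta)>1$ for both signs and all $\theta>0$.
Hence $r_e^\pm(0)=1$, so all states are free. Also
$\mp\E\xi_1=(r_e^\pm)'(0)\ge0$ for both signs, so $\E\xi_1=0$. A centered
additive functional of a finite irreducible chain has zero asymptotic variance
only if it vanishes on all cycles. The chain is not degenerate, so $\sigma^2>0$.

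Fix a large $h$ and put $\tau_0=0$. Let $\tau_{2i-1}$ be the first time at which
$S$ is at least $h$ above its minimum since $\tau_{2i-2}$. Let $\tau_{2i}$ be
the first time at which $S$ is at least $h$ below its maximum since
$\tau_{2i-1}$.

By the invariance principle for finite Markov chains, the conditional law of
$(\tau_{i+1}-\tau_i)/h^2$ given the past converges as $h\to\infty$. The
convergence is uniform because there are finitely many states. By L\'evy's
theorem, the limit is the exit time from $[-1,1]$ of a Brownian motion with
variance $\sigma^2$, which has mean $\sigma^{-2}$. These laws have uniformly
exponential tails, since in each block of $\lceil h^2\rceil$ steps $S$ has
probability at least $c$ of moving by $h$ in a prescribed direction. So the
conditional means converge too. By the strong law for martingales, all limit
points of $\tau_i/i$ as $i\to\infty$ are almost surely
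\begin{equation}\label{eq:rate}
(1+o(1))\,h^2/\sigma^2\qquad(h\to\infty).
\end{equation}

Let $x_i$ minimize $S$ on $[\tau_{2i-2},\tau_{2i-1}]$, and let $z_i$ maximize
$S$ on $[\tau_{2i-1},\tau_{2i}]$. Then $x_i<z_i<x_{i+1}$, and $S_{z_i}$ exceeds
both $S_{x_i}$ and $S_{x_{i+1}}$ by at least $h$. So the indicator $g$ of the
open interval $(x_i,x_{i+1})$ satisfies $\cE(g)\le Ce^{-h}\|g\|^2$. With
$h=L+C$, (L) and \eqref{eq:rate} give the lower bound.

For the upper bound, we first check that
\begin{equation}\label{eq:nofall}
S_k>S_n-h\qquad\text{whenever }x_i\le n\le k\le z_i .
\end{equation}
If $n\ge\tau_{2i-1}$, this holds because $k<\tau_{2i}$. In particular
$S\ge S_{x_i}$ on all of $[x_i,z_i]$. If $n<\tau_{2i-1}$, then
$S_n<S_{x_i}+h$, and \eqref{eq:nofall} follows again. The same argument applied
to $-S$ shows that $S_k>S_n-h$ whenever $z_i\le k\le n\le x_{i+1}$.

Let $Z$ consist of the points $z_i$, the multiples of $\ell=\lceil L^3\rceil$,
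and all sites to the left of $z_1$. From any site $n$ we can walk to $Z$ in at
most $\ell$ steps while $S$ stays above $S_n-h$. If $g$ vanishes on $Z$, then
the Cauchy--Schwarz inequality gives
\[
w_ng_n^2\le C\ell e^h\sum_{|k-n|\le\ell}\cF_k,
\qquad\text{hence}\qquad \|g\|^2\le C\ell^2e^h\cE(g).
\]
For $h=L-7\log L$ and large $L$, the last constant is smaller than $1/\eps$. By
(U) and \eqref{eq:rate}, $M(\eps)\le(1+o(1))\sigma^2/(2L^2)+L^{-3}$.
\end{proof}

\subsection{Van Hove singularities and Lifshitz tails}

\begin{proposition}\label{prop:lifshitz}
Suppose that $\nu=\infty$ and that $M(\eps)>0$ for all $\eps>0$. Then there is a
free flat cycle. If the chain is degenerate, then $M(\eps)\asymp\sqrt\eps$.
Otherwise $-\log M(\eps)\asymp1/\sqrt\eps$.
\end{proposition}

\begin{proof}
Every path splits into simple cycles and a remainder of bounded length. In the
degenerate case this shows that $S_n$ is bounded. Then $\cE$ and $\|\cdot\|^2$
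are comparable to the forms of the discrete Laplacian, and
$M(\eps)\asymp\sqrt\eps$.

Assume now that the chain is not degenerate. For each free state $e$, choose a
sign with $\alpha^\pm(e)=\infty$. Since $r_e^\pm$ is bounded on $[0,\infty)$,
$X^\pm$ does not increase around any cycle of $Q_e^\pm$. Hence $X^\pm\le C$
along every free $\Pi^\pm$-path from $e$.

Put $A=2B+\log8$ and fix $\ell\ge1$. Call the origin \emph{bad} if $e_0$ is free
and, for the sign chosen for $e_0$, the states $e_0,\dots,e_{\pm\ell}$ are free
and $X_\ell^\pm>-A$. Define bad sites by translation. By \eqref{eq:Q} and Lemma
\ref{lm:strict} with $\theta=1$, a site is bad with probability at most
$Ce^{-c\ell}$.

If the origin is not bad, we claim that
\begin{equation}\label{eq:window}
w_0g_0^2\le C\ell\sum_{|k|\le\ell}\cF_k
+\tfrac14\big(w_\ell g_\ell^2+w_{-\ell}g_{-\ell}^2\big).
\end{equation}
This is clear if $e_0$ is not free. Otherwise, walk in the chosen direction to
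the first site $\pm j$ that is not free, or to $j=\ell$ if none is met earlier.
We have $X_k^\pm\le C$ for $k\le j$, so \eqref{eq:local} gives
\[
w_0g_0^2\le C\ell\sum_{|k|\le\ell}\cF_k+2w_0g_{\pm j}^2 .
\]
If $e_{\pm j}$ is not free, the last term is at most $C\cF_{\pm j}$. If it is
free, then $j=\ell$ and $X_\ell^\pm\le-A$, so $w_0\le w_{\pm\ell}/8$. This
proves \eqref{eq:window}.

Let $g$ vanish on the bad sites. Summing the translates of \eqref{eq:window}, we
get $\|g\|^2\le C\ell^2\cE(g)+\frac12\|g\|^2$. Taking
$\ell=\lfloor c/\sqrt\eps\rfloor$, we obtain from (U) that
$M(\eps)\le Ce^{-c/\sqrt\eps}$.

If there were no free flat cycle, then $X^\pm$ would decrease linearly along
free paths in the chosen direction. No site would be bad for large $\ell$, and
$M$ would vanish near $0$. So a free flat cycle exists. With probability at
least $e^{-C\ell}$, the chain follows this cycle throughout $[-\ell,\ell]$. On
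that event $w_n\asymp1$ for $|n|\le\ell$, and the function $g_n=(\ell-|n|)_+$
satisfies $\cE(g)\le C\ell^{-2}\|g\|^2$. Taking $\ell=\lceil C/\sqrt\eps\rceil$,
we obtain from (L) that $M(\eps)\ge e^{-C/\sqrt\eps}$.
\end{proof}

We can now prove the precise form of Theorem \ref{th:intro}.

\begin{theorem}\label{th:main}
Let $\cV$ be finite and let $E_0$ be a spectral edge. Let $\nu$ be the edge
exponent of the chain from Proposition \ref{prop:intro}.
\begin{enumerate}
\item If $\nu=0$, then $\Delta(\eps)\sim\sigma^2/(2\log^2\eps)$, where
$\sigma^2>0$ is the asymptotic variance of $\xi$.
\item If $0<\nu<\infty$, then $\Delta(\eps)=\eps^{\nu+o(1)}$.
\item If the chain is degenerate, then $\Delta(\eps)\asymp\sqrt\eps$.
\item If $\nu=\infty$ and the chain is not degenerate, then
$-\log\Delta(\eps)\asymp1/\sqrt\eps$.
\end{enumerate}
\end{theorem}

\begin{proof}
Since $\Delta(\eps)>0$, Proposition \ref{prop:intro} shows that $M(\eps)>0$ for
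all $\eps>0$. Propositions \ref{prop:power}, \ref{prop:dyson} and
\ref{prop:lifshitz} give the four statements with $M$ in place of $\Delta$. None
of them changes when $\eps$ is multiplied by a constant, so Proposition
\ref{prop:intro} transfers them to $\Delta$.
\end{proof}

The third case occurs for periodic potentials, and the fourth at the bottom of
the spectrum for two distinct constant potentials. The first two occur by
Theorem \ref{th:rdm}. Because the comparison rescales $\eps$, it does not
identify leading constants in the last two cases.

\section{Edge asymptotics for non-monotone models}\label{sec:models}

\subsection{Arbitrarily weak killing}

When $\cV$ is infinite, $\kappa$ may take arbitrarily small positive values. A
site at depth $x$ below a peak then tolerates killing of order $\eps e^x$, and
the edge exponent has to be replaced by an integral over depths.

Let the pairs $(\xi_n,\kappa_n)$ be bounded and i.i.d., with
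$\Pp(\kappa_1>0)>0$. Assume that, for every $s$, the variable $\xi_1$ takes each
sign with positive probability on $\{\kappa_1\le e^{-s}\}$. Let
$\theta^\pm(s)\ge0$ be the largest solution of
\begin{equation}\label{eq:theta}
\E\big[e^{\mp\theta\xi_1};\ \kappa_1\le e^{-s}\big]=1 .
\end{equation}
These functions are nondecreasing. Put $I^\pm(s)=\int_0^s\theta^\pm$ and
$I=I^++I^-$.

\begin{proposition}\label{prop:weak}
Suppose that $\theta^\pm(s)\le e^{o(s)}$ as $s\to\infty$. Then, for every
$\delta\in(0,1)$ and all large $L$,
\[
I((1-\delta)L)\le-\log M(e^{-L})\le I((1+\delta)L).
\]
\end{proposition}

\begin{proof}
There is $\eta>0$ such that $\Pp(\kappa_1\le e^{-s})\le e^{-\eta}$ for large
$s$. By \eqref{eq:theta},
\begin{equation}\label{eq:onesite}
\Pp(\kappa_1\le e^{-s})\ge e^{-B\theta^\pm(s)} .
\end{equation}
Hence $\theta^\pm(s)\ge\eta/B$ for large $s$. The function $I$ is convex and
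$I(0)=0$, so $I(s+t)\ge I(s)+I(t)$ and $I(\lambda s)\ge\lambda I(s)$ for
$\lambda\ge1$. It suffices to prove the two bounds with $C\delta$ in place of
$\delta$, where $\delta=1/m$ for a large integer $m$.

\emph{Upper bound on $M$.} Fix a sign. Put $s_k=(1-\delta)L-X_k^\pm$ and
$n=\lfloor e^{\delta L/5}\rfloor$. For large $L$ we have
$Y_k^\pm\le e^{-s_{k-1}}$ for $1\le k\le n$. Let $\tau$ be the first $k$ with
$s_k\le\delta L$. Let $\mathcal A_k$ be the event that
$\kappa_{\pm i}\le e^{-s_{i-1}}$ for $1\le i\le k$. Since $Y_k^\pm<1$ for
$k\le\tau\wedge n$, we have $\cT^\pm\subset\mathcal A_{\tau\wedge n}$.

By convexity,
\[
-I^\pm(s_k)\le-I^\pm(s_{k-1})+\theta^\pm(s_{k-1})(X_k^\pm-X_{k-1}^\pm).
\]
Together with \eqref{eq:theta}, this shows that
$\mathbf 1_{\mathcal A_k}e^{-I^\pm(s_k)}$, stopped at $\tau$, is a
supermartingale. On $\mathcal A_n\cap\{\tau>n\}$, all of the first $n$ killing
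rates are at most $e^{-\delta L}$. Therefore
\[
\Pp(\mathcal A_{\tau\wedge n})\le
e^{I^\pm(\delta L)-I^\pm((1-\delta)L)}+e^{-\eta n}.
\]
For large $L$ the second term is the smaller one, because
$I^\pm(L)\le e^{o(L)}$. The events $\mathcal A_{\tau\wedge n}$ for the two signs
are independent. Lemma \ref{lm:upper} now gives
\[
M(e^{-L})\le4e^{-I((1-2\delta)L)}\le e^{-I((1-3\delta)L)} .
\]

\emph{Lower bound on $M$.} Put $h=\delta L$, $\ell=\lfloor e^{h/2}\rfloor$ and
$t_i=L+(2-i)h$ for $0\le i\le m$. Note that $t_i\ge2h$. On each side of the
origin we run $m+1$ consecutive stages. Stage $i$ ends when the increment of
$X^\pm$ since the start of the stage leaves $(-h,h)$. It \emph{succeeds} if it
ends at the top, takes at most $\ell/(m+1)$ steps, and has $\kappa\le e^{-t_i}$
at every step.

If all stages succeed, then $X^\pm>(i-1)h$ during stage $i$, and
$X^\pm\ge L+h$ at the end. If moreover $\kappa_0\le e^{-t_0}$ and $h\ge2K$, the
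event $\mathcal R^\pm$ occurs.

To estimate stage $i$, put $\theta=\theta^\pm(t_i)$ and tilt each step by the
density $e^{\mp\theta\xi}\mathbf 1\{\kappa\le e^{-t_i}\}$. By \eqref{eq:theta}
this is a probability density. Under the tilted law, the increment $x$ of one
step satisfies
\[
\widetilde\E\,e^{-\theta x}=\Pp(\kappa_1\le e^{-t_i})\le e^{-\eta}.
\]
So the tilted walk ever falls by $h$ with probability at most $e^{-\theta h}$,
and it is below $h$ after $k$ steps with probability at most
$e^{\theta h-\eta k}$. For $k=\lfloor\ell/(m+1)\rfloor$ both bounds tend to
zero, because $\eta/B\le\theta\le e^{o(L)}$. Removing the tilt, we see that the
stage succeeds with probability at least $\frac12e^{-\theta(h+B)}$.

By monotonicity, $h\sum_i(\theta^+(t_i)+\theta^-(t_i))\le I(L+3h)$. We use the
strong Markov property, \eqref{eq:onesite} at the origin, and Lemma
\ref{lm:lower}. For large $L$ this gives
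\[
-\log M(e^{-L})\le(1+2B/h)\,I((1+3\delta)L)+\delta L\le I((1+C\delta)L).
\qedhere
\]
\end{proof}

\subsection{The random displacement model}

Let $F_\omega$ be the map $F_{V,E_0}$ for $V(x)=W(x-\frac12-\omega)$, and let
$T(\omega)$ be its matrix.

\begin{lemma}\label{lm:rdm}
The map $F_\omega$ is positive for every $\omega\in[-d,d]$. Its parameters
\eqref{eq:LDU} are continuous in $\omega$ and satisfy
\[
\kappa(\omega)\asymp d-|\omega|,\qquad \xi(-d)=-\xi(d),\qquad
|\xi(d)|=2\gamma>0 .
\]
\end{lemma}

\begin{proof}
Put $\mathsf s(x)=\sin(x\sqrt{E_0})/\sqrt{E_0}$ and $\mathsf c=\mathsf s'$.
These are real, and $\mathsf c^2+E_0\mathsf s^2=1$. On $[0,2d]$ we have
$\psi=\psi(0)\mathsf c$, so $\mathsf c>0$ on $[-2d,2d]$. Moving $W$ lengthens one
free interval and shortens the other, so
\[
T(\omega)=R(-\omega)T(0)R(\omega),\qquad
R=\begin{pmatrix}\mathsf c&\mathsf s\\-E_0\mathsf s&\mathsf c\end{pmatrix},
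\qquad T(0)=\begin{pmatrix}t_0&t_1\\t_2&t_0\end{pmatrix}.
\]
The diagonal entries of $T(0)$ agree because $W$ is even.

The lowest periodic eigenvalue on $[0,1]$ does not depend on $\omega$. It is at
least $E_0$ and lies strictly below the lowest Dirichlet eigenvalue. Hence
$t_1>0$. With $\Lambda=t_2+E_0t_1$, multiplying the matrices gives
\[
T_{11}(\omega)=t_0-\Lambda\,\mathsf s(\omega)\mathsf c(\omega),\qquad
T_{21}(\omega)=t_2-E_0\Lambda\,\mathsf s(\omega)^2 .
\]
Since $T_{21}(d)=0$, we get $\Lambda=E_0t_1/\mathsf c(d)^2\ne0$ and
\[
T_{21}(\omega)=\frac{E_0^2t_1}{\mathsf c(d)^2}
\big(\mathsf s(d)^2-\mathsf s(\omega)^2\big)\asymp d-|\omega| .
\]

The functions $\psi(x)$ and $\psi(1-x)$ have no zeros, so $F_{\pm d}(0)=0$. For
$|\omega|<d$ we have $T_{21}(\omega)>0$, and continuity gives
$F_\omega(0)\in(-\pi,0)$. Also $F_\omega(-\frac\pi2)>-\frac\pi2$. So $F_\omega$
is positive. Finally, $T_{11}(d)=\psi(1)/\psi(0)=1/T_{11}(-d)$, and
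$T_{11}(d)\ne T_{11}(-d)$ because $\Lambda\ne0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:rdm}]
By Lemma \ref{lm:rdm}, $N(E_0)=0$, and Lemma \ref{lm:compare} applies with
$\Phi_n=\mathrm{id}$ and $m_n=0$. So it suffices to prove the three statements
for $M(\eps)$. After exchanging the names $p_+$ and $p_-$ if necessary, $p_\pm$
refers to the endpoint at which $\xi=\pm2\gamma$. If $p_+p_->0$, the equation
\begin{equation}\label{eq:roots}
p_+e^{2\gamma\theta}+p_-e^{-2\gamma\theta}=1
\end{equation}
can be written as $2\sqrt{p_+p_-}\cosh(2\gamma(\theta-\theta_0))=1$. So the
distance $\nu$ between its roots satisfies
$\cosh(\gamma\nu)=1/(2\sqrt{p_+p_-})$.

Suppose first that $p_++p_-=1$. Then the chain has two states, both free, and
$r_e^\pm(\theta)=\E e^{\mp\theta\xi_1}$. The edge exponent is therefore the
distance between the roots of \eqref{eq:roots}. Proposition \ref{prop:dyson},
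with $\sigma^2=4\gamma^2$, gives (a). Proposition \ref{prop:power} gives (b) in
this case.

In all remaining cases $\Pp(\kappa_1>0)>0$, and we use Proposition
\ref{prop:weak}. Its sign condition holds because $d$ and $-d$ lie in the
support. In case (b), dominated convergence shows that $-\theta^+(s)$ and
$\theta^-(s)$ tend to the two roots of \eqref{eq:roots}. Hence $I(L)\sim\nu L$.

In case (c), put $q_\pm(s)=\Pp(\kappa_1\le e^{-s},\ \pm\xi_1>0)$. By Lemma
\ref{lm:rdm}, for large $s$,
\[
p_\pm(ce^{-s})\le q_\pm(s)\le p_\pm(Ce^{-s}),
\]
and $|\xi_1|=2\gamma+o(1)$ uniformly on $\{\kappa_1\le e^{-s}\}$. In
\eqref{eq:theta}, the part of the expectation with a negative exponent is at
most $e^{-\eta}$. The other part therefore lies in $[1-e^{-\eta},1]$, which
means that
\[
(2\gamma+o(1))\,\theta^\pm(s)=-\log q_\mp(s)+O(1).
\]
Adding the two equations gives $\theta^+(s)+\theta^-(s)\sim\beta s/(2\gamma)$.
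So $I(L)\sim\beta L^2/(4\gamma)$, and (c) follows.
\end{proof}

\subsection{An open set of models without Lifshitz tails}

For $V\in\cV$, let $E_V$ be the bottom of the spectrum of the periodic operator
that has $V$ in every cell. We always have $\inf\Sigma\le\min_VE_V$.

\begin{corollary}\label{cor:open}
Let $\cV$ be finite and suppose that $\inf\Sigma<\min_VE_V$. Then the bottom of
the spectrum carries a Dyson spike or a power law. The pairs of potentials that
satisfy this assumption form a nonempty open subset of $L^\infty[0,1]^2$.
\end{corollary}

\begin{proof}
By Remark \ref{rm:bottom}, we may take $e_n=V_n$. The transfer matrix of a free
state $V$ at $E_0=\inf\Sigma$ has trace $2\cosh(\xi(V)/2)$. Since $E_0<E_V$,
this trace exceeds $2$, so $\xi(V)\ne0$. Suppose that $\nu=\infty$. Proposition
\ref{prop:lifshitz} provides a free flat cycle, so $\xi$ takes both signs on free
states. But then
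\[
r_e^\pm(\theta)=\E[e^{\mp\theta\xi_1};\ \kappa_1=0]\to\infty
\qquad(\theta\to\infty)
\]
for both signs, which gives $\nu<\infty$. This contradiction proves the first
claim.

Both sides of the assumption are Lipschitz functions of the potentials in the
supremum norm, so the assumption is an open condition. It holds for the two
extreme displacements $\omega=\pm d$. Indeed, their transfer matrices at
$\inf\Sigma$ have trace $2\cosh\gamma>2$, so $\inf\Sigma$ lies in neither
periodic spectrum.
\end{proof}

\end{document}
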